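\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\RMQ}{\ensuremath{\mathrm{RMQ}}}
\newcommand{\RT}{\ensuremath{\mathrm{RT2Q}}}
\newcommand{\RM}{\ensuremath{\mathrm{R2M}}}
\newcommand{\cost}{\mathrm{cost}}

\begin{document}

\title{Encoding Range Minima and Top-2 Queries with One Stack}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Davoodi, Navarro, Raman and Rao showed that the positions of the smallest and
second smallest values in any range of an array $A[1..n]$ can be reported in
$O(1)$ time from $3.272n+o(n)$ bits, without consulting $A$. We give a short,
self-contained proof of this theorem, with the better bound $3.17n+o(n)$. We scan
the array with a stack, record two counts per position, and store the counts in
blocks numbered by frequency. A query is three range minima and one inequality
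between prefix sums. No succinct tree is used. With one count per position, the
same structure answers range minimum queries from $2n+o(n)$ bits, and from about
$1.736n$ bits in expectation on random arrays. The stack also gives a short proof
that top-2 queries require $n\lg(27/4)-O(\log n)$ bits.
\end{abstract}

\section{Introduction}

Let $A[1..n]$ be an array of distinct values from a total order. The
\emph{range minimum query} $\RMQ(i,j)$ asks for the position of the smallest
value in $A[i..j]$. For $i<j$, let $\RM(i,j)$ be the position of the second
smallest. The \emph{range top-2 query} $\RT(i,j)$ asks for both. An
\emph{encoding} is a data structure that answers such queries after $A$ has been
discarded.

Fischer and Heun \cite{FH} encoded RMQs in an optimal $2n+o(n)$ bits with constant
query time, and Ferrada and Navarro \cite{FN} simplified their query. Davoodi et
al.\ \cite{DNRR} matched this bound, obtained $1.919n+o(n)$ expected bits on random
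permutations, and answered RT2Qs in constant time from $3.272n+o(n)$ bits. They
also proved by computer that RT2Qs need $2.638n-O(\log n)$ bits, which became
$2.656n-O(\log n)$ in the journal version. Their data structures extend the
tree-covering representation of Farzan and Munro \cite{FM} with inorder operations
and arithmetic coding. For RT2Qs they add bit strings that merge the inner spines
of the Cartesian tree, and locate these strings through an identity for prefix
sums of spine lengths.

Later, Munro et al.\ \cite{MW,MNSW} reached the optimal expected space for RMQs,
about $1.736n$ bits, again by tree covering; see \cite{HCJKSS} for a simpler
representation of the cover. Gawrychowski and Nicholson \cite{GN} showed that
$n\lg(27/4)\approx2.755n$ bits are necessary and sufficient for RT2Qs, up to lower
order terms, but their optimal encoding does not support fast queries. Jo, Park and
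Satti \cite{JPS} gave a practical variant of the structure in \cite{DNRR}. To our
knowledge, $3.272n+o(n)$ has remained the best bound with constant query time.

Our main contribution is a simpler proof of that bound, which also lowers the
constant to $\lg 9<3.17$ (Theorem~\ref{thm:top2}). We use the stack of ``active''
positions of \cite{GN}. That paper records how many entries are affected by each
new value. We split this number in two, according to whether an entry is affected
for the first or the second time. The split makes a query a matter of prefix sums
(Lemma~\ref{lem:compare}), and a charging argument shows that it costs little space
(Lemma~\ref{lem:nine}). These two lemmas are the new ingredients. The storage
scheme is assembled from standard ideas, which we credit and prove where they are
used.

Along the way we recover the RMQ bounds of \cite{DNRR}, with the constant of
\cite{MW} for random inputs (Theorem~\ref{thm:rmq} and Corollary~\ref{cor:random}).
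We finish with the lower bound, using the method and the constant of \cite{GN}
(Theorem~\ref{thm:lower}). This covers all the bounds on array encodings in
\cite{DNRR}. We bypass, and do not reprove, the general-purpose binary tree
representation that served as the tool there.

\subsection{Preliminaries}

We work on a word RAM with $\Theta(\log n)$-bit words, and write $\lg$ for
$\log_2$. Fix
\[ k=\lceil\sqrt{\lg n}\,\rceil,\qquad L=\lceil\lg n\rceil^2 . \]
We assume that $k$ divides $n$, appending fewer than $k$ large values to $A$ if
necessary, and cut $[1..n]$ into \emph{blocks} of $k$ consecutive positions. The
next lemma is the usual two-level directory \cite{Clark}.

\begin{lem}\label{lem:mono}
A nondecreasing sequence of $n/k$ integers in $[0..O(n)]$ can be stored in $o(n)$
bits so that any entry can be read in $O(1)$ time.
\end{lem}
\begin{proof}
Form groups of $L$ consecutive entries. For each group store its first entry and a
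pointer to an array holding the differences from that entry. Use $O(\log\log n)$
bits per difference if all the differences in the group are at most $L^2$, and
$O(\log n)$ bits otherwise. Only $O(n/L^2)$ groups are of the second kind, so the
total is $O((n/k)\log\log n+(n/L)\log n)=o(n)$.
\end{proof}

To pay for occasional unbounded integers we use the distribution
$q(c)=\frac1{(c+1)(c+2)}$ on $c\ge0$. Since $c+2\le k(2+c/k)$, it satisfies
\begin{equation}\label{eq:q}
\lg(1/q(c))=O(\log k+c/k).
\end{equation}

\section{Representation Based on Block Decomposition}

\subsection{The stack}

We say that $t$ \emph{hits} $s<t$ if $t$ is the first or the second position after
$s$ whose value is smaller than $A[s]$. Let $a_t$ be the number of positions that
receive their first hit from $t$, and $b_t$ the number that receive their second.
Put
\[ \alpha(t)=\sum_{u\le t}a_u,\qquad \beta(t)=\sum_{u\le t}b_u . \]
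Clearly $\alpha(n),\beta(n)\le n$.

At \emph{time} $t$, a position $s\le t$ is \emph{white} if no position in $[1..t]$
has hit it, and \emph{grey} if exactly one has. We keep the white and grey
positions on a stack, sorted by value with the largest on top. Then \emph{step}
$t$, which leads from time $t-1$ to time $t$, acts as follows.
\begin{quote}
Pop the entries whose values exceed $A[t]$. These are the positions hit by $t$;
$a_t$ of them are white and $b_t$ are grey. Push $t$, coloured white. Then push
back the $a_t$ white entries, now coloured grey.
\end{quote}
The number of white positions at time $t$ is
\[ h(t)=t-\alpha(t). \]
The following property of $h$ underlies the formula of \cite{FN}.

\begin{lem}\label{lem:rmq}
$\RMQ(i,j)$ is the last position of $[i..j]$ at which $h$ is smallest.
\end{lem}
\begin{proof}
Let $m=\RMQ(i,j)$, and let $W$ be the set of the $h(m)-1$ positions other than $m$
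that are white at time $m$. Their values are below $A[m]$, so they lie to the left
of $i$ and are white at all times $t\in[i..j]$. At such a time $t$ is also white,
so $h(t)\ge h(m)$. If $t>m$ then $m$ is white as well, so $h(t)>h(m)$.
\end{proof}

\subsection{Data structure for the counts}

The \emph{profile} of a block $B$ is the sequence $\pi_B$ of its $k$ pairs
$(a_t,b_t)$. For a probability distribution $P$ on sequences of $k$ pairs of
nonnegative integers, define
\[ \cost(P)=\sum_B\lg\frac1{P(\pi_B)} . \]
We number the profiles by frequency, as Ferragina and Venturini \cite{FV} do with
the blocks of a string. As in \cite{MNSW}, a distribution is then needed only in
the analysis. Range minima are handled by sparse tables \cite{BFC,Sad}.

\begin{lem}\label{lem:store}
There is a data structure that returns $\alpha(t)$, $\beta(t)$, and the last
minimum of $h$ in any range, in $O(1)$ time. For every distribution $P$, its size
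is at most $\cost(P)+o(n)$ bits. The same holds if every $b_t$ is replaced by $0$.
\end{lem}
\begin{proof}
\emph{Profiles.} Number the profiles that occur as $1,2,\dots$ in order of
decreasing frequency. Write the number $r_B$ of each block's profile in binary,
using at most $\lg r_B+1$ bits, and concatenate the results. This numbering
minimizes $\sum_B\lg r_B$. If we numbered by decreasing $P$ instead, the $r$th
profile would have probability at most $1/r$. Hence the concatenation has at most
$\cost(P)+n/k$ bits. This is $O(n)$ for the $P$ that gives each count the value $c$
with probability $2^{-c-1}$, independently. So Lemma~\ref{lem:mono} can store the
codeword boundaries. It also stores $\alpha$ and $\beta$ at the block boundaries.

\emph{Inside a block.} For each profile that occurs, tabulate its prefix sums and
the last minimum of $h$ in each of its subranges. The profile determines these
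minima, since it determines $h$ on the block up to an additive constant. This takes
$O(k^2\log n)=O(L)$ bits per profile. At most $(L^2+1)^{2k}=n^{o(1)}$ profiles have
all their counts bounded by $L^2$. At most $2n/L^2$ others occur, because the
counts sum to at most $2n$. The table therefore has $o(n)$ bits, and we can now
evaluate $\alpha$, $\beta$ and $h$ in $O(1)$ time.

\emph{Across blocks.} Group the blocks into superblocks of $L$ blocks. For every
run of $2^e\le L$ consecutive blocks, store the offset within the run of the last
minimum of $h$. This takes $O((n/k)(\log\log n)^2)=o(n)$ bits. Do the same for
every run of $2^e$ superblocks, for all $e$, in $O((n/kL)\log^2n)=o(n)$ bits. Any
range splits into at most two parts of blocks, at most two runs of fewer than $L$
blocks, and at most one run of superblocks. Each run is the union of two stored
runs, whose exponent $e$ we read from an $o(n)$-bit table of logarithms. This
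leaves at most eight candidates. We evaluate $h$ on them and return the last one of
smallest value.
\end{proof}

For RMQs we replace every $b_t$ by $0$. Giving each $a_t$ the value $c$ with
probability $2^{-c-1}$ has cost $n+\alpha(n)\le2n$, so Lemmas~\ref{lem:rmq}
and~\ref{lem:store} yield the first bound.

\begin{theorem}\label{thm:rmq}
RMQs on an array of length $n$ can be answered in $O(1)$ time from an encoding of
at most $2n+o(n)$ bits.
\end{theorem}

\subsection{RMQs on Random Inputs}

Random inputs need a different $P$, but no change to the structure. Let
\[ \eta=\sum_{\ell\ge2}\frac{2\lg\ell}{(\ell+1)(\ell+2)}\approx1.736 \]
be the entropy per node of a random Cartesian tree \cite{KYS}. To check by hand
that $\eta<1.919$, sum by parts and use $\ln\frac{\ell}{\ell-1}\le\frac1{\ell-1}$
for $\ell\ge3$. This gives
$\eta=\sum_{\ell\ge2}\frac2{\ell+1}\lg\frac{\ell}{\ell-1}\le\frac23+\frac56\lg e<1.87$.

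\begin{cor}\label{cor:random}
On a uniformly random permutation, the encoding of Theorem~\ref{thm:rmq} has
expected size at most $\eta n+o(n)$ bits.
\end{cor}
\begin{proof}
Let $T$ be the Cartesian tree of a block: its root is the minimum of the block, and
its subtrees are built recursively from the two sides. If $t$ is not a prefix
minimum of its block, then all first hits made by $t$ fall inside the block, so $T$
determines $a_t$. Let $P$ draw the Cartesian tree of a random permutation of length
$k$, take these counts from the tree, and draw the counts of the prefix minima from
$q$. A block has $O(\log k)$ prefix minima in expectation. By \eqref{eq:q}, the
draws from $q$ add $O((n/k)\log^2k)=o(n)$ to the expected cost.

The root of each subtree is uniformly placed, so
$\lg(1/\Pr[T])=\sum_{v\in T}\lg(\text{size of the subtree of }v)$. A proper
subinterval of the block forms a subtree exactly when its neighbours in the block
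are smaller than all its values. For length $\ell$ this has probability
$\frac2{(\ell+1)(\ell+2)}$, or $\frac1{\ell+1}$ if the interval touches an end of
the block. Thus the expectation of $\lg(1/\Pr[T])$ is at most
$\eta k+O(\log^2k)$, and we sum over the blocks. A padded last block adds only
$O(k\log k)$ more.
\end{proof}

\section{Range Top-2 Queries}

Let $m=\RMQ(i,j)$. As observed in \cite{DNRR}, the second minimum is one of
\[ x=\RMQ(i,m-1),\qquad y=\RMQ(m+1,j), \]
and if $m=i$ or $m=j$ there is only one candidate. To compare $x$ with $y$, let
$g(t)$ be the number of grey positions below $t$ on the stack at time $t$. There
are $\alpha(t)-\beta(t)$ grey positions at that time, and $a_t$ of them are above
$t$. Hence
\[ g(t)=\alpha(t-1)-\beta(t). \]

\begin{lem}\label{lem:compare}
If $i<m<j$, then $A[x]<A[y]$ if and only if
\[ h(x)-h(m)<g(y)-g(m). \]
\end{lem}
\begin{proof}
Let $G$ be the set of positions that turn grey in step $m$. These are the positions
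that are white at time $m-1$ and have values above $A[m]$. In particular $x\in G$.

Since $x$ is the minimum of $[x..m-1]$, the white positions at time $m-1$ with
values at most $A[x]$ are the $h(x)$ white positions of time $x$. Exactly $h(m)-1$
of them have values below $A[m]$. So $x$ has rank $h(x)-h(m)+1$ in $G$, ordered by
increasing value.

Since $y$ is the minimum of $[m+1..y]$, steps $m+1,\dots,y$ neither add nor hit a
position with value below $A[y]$. So $g(y)$ counts the positions that are grey at
time $m$ and have values below $A[y]$. Of these, $g(m)$ have values below $A[m]$,
and the others lie in $G$. Thus exactly $g(y)-g(m)$ members of $G$ have values
below $A[y]$. Finally, $x$ is one of them if and only if its rank is at most this
number.
\end{proof}

It remains to find a distribution of small cost. A process that imitates the stack
already knows the colours of the entries it has pushed, and has to guess only the
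colours of older entries. Such guesses cease once the minimum of the block has been
passed. We therefore use different probabilities on the two sides of that minimum.

\begin{lem}\label{lem:nine}
There is a distribution $P$ such that $\cost(P)\le n\lg9+o(n)$ for every array.
\end{lem}
\begin{proof}
Let $P$ be the output distribution of the following process. Choose one of the $k$
steps uniformly as the \emph{pivot}. The steps before it form the \emph{head}, and
those after it the \emph{tail}. Start with an empty private stack of colours, and
perform the steps in order.
\begin{itemize}
\item At the pivot, draw $a$ and $b$ independently from $q$, and empty the private
stack.
\item At any other step, toss a coin until it says \emph{stop}. It says \emph{hit}
with probability $3/4$ in the head and $9/20$ in the tail. For each hit, pop a
colour. If the private stack is empty, guess a colour instead: white with
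probability $2/5$, grey with probability $3/5$. Let $a$ and $b$ be the numbers of
whites and greys obtained.
\end{itemize}
In both cases, finish the step by outputting $(a,b)$ and pushing one white and then
$a$ greys.

For each block $B$ of $A$, consider the run that chooses the position $m$ of the
minimum of $B$ as the pivot and reproduces the true steps, hit by hit. By
induction, the private stack in this run holds the colours of those entries of the
true stack that were pushed, or pushed back, during $B$. Emptying it at the pivot
is correct because all these entries then have values above $A[m]$. No tail step
hits $m$, so no colour is guessed in the tail. The run outputs $\pi_B$, so its
probability is a lower bound on $P(\pi_B)$.

We multiply the probabilities of these runs over all blocks. By \eqref{eq:q}, the
choices of the pivots and the draws from $q$ cost $O((n/k)\log k)=o(n)$ bits in
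total. We charge every other factor to a position of $A$. The stop of step $t$ is
charged to $t$; its factor is $1/4$ in a head and $11/20$ in a tail. A hit,
together with its colour guess, is charged to the position that is hit:
\begin{center}
\begin{tabular}{lc}
Hit made by & Factor\\ \hline
a pivot & $1$\\
a tail step & $9/20$\\
a head step, on an entry pushed during its block & $3/4$\\
a head step, on an older grey entry & $9/20$\\
a head step, on an older white entry & $3/10$
\end{tabular}
\end{center}
Every hit has factor at least $9/20$, except possibly a first hit made by a head
step. A position that receives its first hit from a head step is pushed back, and
is hit again no later than the pivot of that block. Its second hit therefore has
factor at least $3/4$.

A position in a head receives its first hit from that same head or from its pivot.
The product of its charges is at least
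\[ \frac14\cdot\min\Bigl\{\frac34\cdot\frac34,\ 1\cdot\frac9{20}\Bigr\}
   =\frac9{80}>\frac19 . \]
For any other position the product is at least
\[ \frac{11}{20}\cdot\min\Bigl\{\frac3{10}\cdot\frac34,\
   \frac9{20}\cdot\frac9{20}\Bigr\}=\frac{891}{8000}>\frac19 . \]
A position with fewer than two hits, or a pivot, merely lacks some of these
factors. So each position costs less than $\lg9$ bits.
\end{proof}

\paragraph{The Data Structure.}
We store the structure of Lemma~\ref{lem:store} and nothing else. Its size is
bounded by Lemma~\ref{lem:nine}. A query finds $m$, $x$ and $y$ by
Lemma~\ref{lem:rmq}, and chooses between $x$ and $y$ by Lemma~\ref{lem:compare}.
This proves our main result.

\begin{theorem}\label{thm:top2}
RT2Qs on an array of length $n$ can be answered in $O(1)$ worst-case time from an
encoding of at most $n\lg9+o(n)$ bits, where $\lg9<3.17$.
\end{theorem}

\section{Effective Entropy of RT2Q and R2M}

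The \emph{effective entropy} of a query type is the base-2 logarithm of the number
of classes of arrays that its answers distinguish. It bounds the worst-case size of
any encoding from below. We follow Gawrychowski and Nicholson \cite{GN} in counting
the sequences $d_t=a_t+b_t$ by cyclic shifts. Restricting to $d_t=O(\log n)$ keeps
the count short.

\begin{theorem}\label{thm:lower}
The effective entropy of \RT, and of \RM, is at least $n\lg(27/4)-O(\log n)$, where
$\lg(27/4)>2.754$.
\end{theorem}
\begin{proof}
The two query types distinguish the same arrays \cite{DNRR}. Indeed, the minimum of
a range is never the second minimum of a subrange. Every other position is the
second minimum of the subrange that extends from it to a nearest smaller value in
the range.

The answers determine $(d_t)$. For $s<t$, position $s$ has received zero, one or
two hits by time $t$ according as it is first, second or absent in $\RT(s,t)$. So
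it suffices to count sequences $(d_t)$ that arise from arrays.

By choosing a suitable real number $A[t]$, we can give $d_t$ any value from $0$ to
the height of the stack at time $t-1$. The sum $\sum_{u<t}(2-d_u)$ counts each
white entry twice and each grey entry once, so the height is at least half of it.
Put $D=3\lceil\lg2n\rceil$ and $N=n-D$, and assume $N\ge3$. Begin with $D$ zeros,
and continue with any $c_1,\dots,c_N\in[0..D]$ such that all prefix sums of $2-c_u$
are nonnegative. After the zeros the height never drops below $D$, so every such
sequence arises.

There are $M=\binom{3N-1}{N-1}$ sequences of $N$ nonnegative integers with sum
$2N$. The fraction in which a given term is at least $D$ is
\[ \frac1M\binom{3N-1-D}{N-1}\le\Bigl(\frac{2N}{3N-1}\Bigr)^{D}
   \le\Bigl(\frac34\Bigr)^{D}\le\frac1{2n}. \]
Hence at least $M/2$ of them have all terms below $D$. Rotate such a sequence to
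start just after a minimum of the prefix sums of $2-c_u$. Since the total is $0$,
all prefix sums become nonnegative. At most $N$ sequences have the same rotation,
so we obtain at least $M/(2N)$ classes. By Stirling's formula this is at least
$(27/4)^n/n^{O(1)}$.
\end{proof}

\section{Conclusions}

Two counts per position, taken from a single stack, are enough to answer range
top-2 queries by prefix sums and range minima. One storage scheme for these counts
gives the worst-case and average-case bounds for RMQs, and $3.17n+o(n)$ bits for
RT2Qs. Only the distribution used in the analysis changes.

We did not optimize the probabilities in Lemma~\ref{lem:nine}. That lemma pays to
guess colours which the earlier blocks already determine. Whether constant query
time is possible in the optimal $n\lg(27/4)+o(n)$ bits, as asked in \cite{GN}, is
not settled here.

\end{document}
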